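\documentclass[10pt, a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[linktocpage]{hyperref}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ep}{\mathrm{Ep}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Um}{\mathrm{Um}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\od}{\mathrm{o}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newtheoremstyle{citing}{}{}{\itshape}{}{\bfseries}{.}{ }{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{cit}{}

\numberwithin{equation}{section}

\title{Matrices over $xy=\alpha$ and Murthy's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

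\begin{abstract}
We give short proofs of Sch\"appi's theorems on rings of the form $A[x,y]/(xy-\alpha)$. His two $K_1$-regularity theorems follow from a single matrix factorization. His theorem relating the Hermite ring conjecture, symplectic $K_1$ and Murthy's problem follows from a general position argument, two classical lemmas on alternating matrices, and an explicit Arf invariant. These proofs need no henselizations, patching theory for $2\times 2$-matrices, or higher $K$-groups.

A supplementary argument shows that Murthy's $(a,b,c)$-problem has a negative answer over every field of characteristic $2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{section:introduction}

A commutative ring $S$ is \emph{$K_1$-regular} if $K_1(S)\to K_1(S[T_1,\ldots,T_m])$ is bijective for every $m$, and it is \emph{Hermite} if its finitely generated stably free modules are free. The \emph{Hermite ring conjecture} asserts that the second property passes from $S$ to $S[T]$. Motivated by this conjecture, Sch\"appi \cite{SCH} studied both properties for hypersurfaces $xy=\alpha$. The purpose of this article is to simplify the proofs of his main results, Theorems~1.1--1.3 of \cite{SCH}, whose numbering we keep.

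The first of them goes in the opposite direction to a non-regularity theorem of Swan \cite[Theorem~3.6]{WEI80}.

\begin{thm}\label{thm:swan}
Let $k$ be a field and let $\alpha\in k[t_1,\ldots,t_n]$ be a nonzero form of positive degree. If $k[t_1,\ldots,t_n]/\alpha$ is a $K_1$-regular domain, then $k[t_1,\ldots,t_n,x,y]/(xy-\alpha)$ is $K_1$-regular and factorial.
\end{thm}

In \cite{SCH}, both the hypothesis and the conclusion range over all extension fields of $k$. That version follows by applying ours to each extension.

\begin{thm}\label{thm:quadrics}
For every regular ring $\Lambda$ and every $n\geq 1$, the ring
\[
Q_n(\Lambda)=\Lambda[x_1,y_1,\ldots,x_n,y_n]/(x_1y_1+\cdots+x_ny_n)
\]
is $K_1$-regular, and $K_1(\Lambda)\to K_1(Q_n(\Lambda))$ is bijective.
\end{thm}

The case $n=2$ answers a question of Gubeladze \cite{GUB}. For $\mathbb{Q}$-algebras $\Lambda$, this case is due to Krishna and Sarwar \cite{KS}.

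For the third theorem, let $k$ be a field, let $\ell\geq 2$, and put
\[
B_{k,\ell}=k[a,x,y]/(xy-a^\ell),\qquad
R_{k,\ell}=k[a,x_1,y_1,x_2,y_2]/(x_1y_1+x_2y_2-a^\ell).
\]
We write $N_{k,\ell}$ for the kernel of the forgetful map $K_1\Sp(B_{k,\ell})\to K_1(B_{k,\ell})$, where $K_1\Sp=\Sp/\Ep$ is the stable symplectic group modulo its elementary subgroup.

\begin{thm}\label{thm:symplectic}
Let $k$ be a field and let $\ell\geq 2$.
\begin{enumerate}
\item[(a)] The Hermite ring conjecture implies $N_{k,\ell}=0$.
\item[(b)] If $N_{k,\ell}=0$ and $N_{k(t),\ell}=0$, then $R_{k,\ell}$ is Hermite.
\end{enumerate}
\end{thm}

We prove (b) in two halves. In characteristic $\neq 2$ its conclusion always holds, and in characteristic $2$ its hypothesis never does. No other outcome is possible in characteristic $2$, because there the conclusion is false.

\begin{thm}\label{thm:murthy}
For a field $k$ and $\ell\geq 2$, the following are equivalent:
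\begin{enumerate}
\item[(i)] $\operatorname{char}k\neq 2$;
\item[(ii)] $N_{k,\ell}=0$ and $N_{k(t),\ell}=0$;
\item[(iii)] $R_{k,\ell}$ is Hermite;
\item[(iv)] the unimodular row $(1+a,x_1,x_2)$ over $R_{k,\ell}$ has free kernel.
\end{enumerate}
\end{thm}

Murthy's $(a,b,c)$-problem (\cite[Problem~VIII.5.7]{LAM}, \cite[Question~2]{SCH}) asks whether (iv) holds for $k=\mathbb{F}_2$. Its answer is therefore negative, which appears to be new.

We now compare our arguments with the existing ones. In \cite{SCH}, Theorems~\ref{thm:swan} and~\ref{thm:quadrics} are obtained by patching along a henselization and computing a boundary map on $K_2$. Theorem~\ref{thm:symplectic} further uses a theory of pseudoelementary matrices, the results of Lindel and Popescu, and Gubeladze's theorem on unimodular rows over monoid rings. The implication (i)$\Rightarrow$(iii) is proved in \cite[\S 8]{SCH} with this machinery and a theorem of Rao. In the companion paper \cite{SCH2}, Sch\"appi disproves the Hermite ring conjecture by showing that $N_{k,2}\neq 0$ for imperfect $k$ of characteristic $2$. That proof uses Grothendieck--Witt spectra, a presentation of $K_2\Sp$, and Witt rings of dyadic local rings. We use no result of either paper, and we do not reprove Theorems~1.4--1.6 of \cite{SCH}.

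Besides basic commutative algebra, our proofs of Theorems~\ref{thm:swan} and~\ref{thm:quadrics} use only the first of the following classical facts. The proof of Theorem~\ref{thm:symplectic} uses the other four.
\begin{enumerate}
\item[(F1)] (Grothendieck, Bass--Heller--Swan \cite{BHS}) If $A$ is regular, then $K_i(A)\cong K_i(A[T])$ for $i=0,1$.
\item[(F2)] (Suslin, see \cite[Theorem~III.3.1]{LAM}) If $C$ is a polynomial ring over a field and $n\geq 3$, then $\E_n(C)$ is transitive on the set $\Um_n(C)$ of unimodular rows.
\item[(F3)] (Vaserstein \cite[Lemma~5.5]{SV}) For any ring $S$ and $n\geq 2$, the orbit of $(1,0,\ldots,0)$ under $\E_{2n}(S)$ is contained in its orbit under $\Sp_{2n}(S)$.
\item[(F4)] (Quillen \cite{QUI}) A finitely presented $S[T]$-module is extended from $S$ if its localization at each maximal ideal $\mathfrak{m}$ of $S$ is extended from $S_{\mathfrak{m}}$.
\item[(F5)] (Kopeiko \cite[Theorem~3.14]{KOP}) $K_1\Sp$ vanishes on polynomial rings over a field.
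\end{enumerate}

In \S\ref{section:special} we prove Theorems~\ref{thm:swan} and~\ref{thm:quadrics} by adapting the linearization argument of \cite{BHS} from Laurent polynomials to $A[x,y]/(xy-\alpha)$. The resulting comparison with $A/\alpha$ is a matrix counterpart of Kn\"orrer periodicity, whose effect on $K$-theory is studied in \cite{PS}. In \S\ref{section:rows} we move every unimodular row of length at least $4$ over $R_{k,\ell}$ into a polynomial subring. In \S\ref{section:alternating} we prove Theorem~\ref{thm:symplectic}(a), and we treat modules of rank $2$ by combining ideas of Karoubi \cite{KAR} and Vaserstein, as Rao did in \cite{RAO}. The proof of Theorem~\ref{thm:symplectic} is completed in \S\ref{section:arf} with an invariant modelled on Sah's refinement \cite{SAH} of the Arf invariant. The last section is needed only for Theorem~\ref{thm:murthy}.

All rings are commutative, and regular rings are noetherian. We write $\oplus$ for the block sum of matrices, $H$ for the hyperbolic plane, and $\chi$ for a block sum of copies of $\bigl(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\bigr)$. A \emph{connected graded $k$-algebra} is a ring $S=\bigoplus_{i\geq 0}S_i$ with $S_0=k$. Its Swan--Weibel homotopy $\eta\colon S\to S[T]$ sends $s\in S_i$ to $sT^i$. This homomorphism specializes to the identity at $T=1$ and to the projection onto $k$ at $T=0$.

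\section{Special matrices}\label{section:special}

Let $A$ be a regular ring, let $\alpha\in A$ be a nonzerodivisor, and put
\[
\bar A=A/\alpha,\qquad B=A[x,y]/(xy-\alpha).
\]
The $A$-module $B$ has basis $1,x^i,y^i$ ($i\geq 1$). Thus $y\mapsto\alpha x^{-1}$ embeds $B$ in $A[x^{\pm1}]$, and $B\cap Ax^{-1}=Ay$. The retraction $B\to A$ given by $x\mapsto 1$, $y\mapsto\alpha$ lets us regard $K_1(A)$ as a subgroup of $K_1(B)$. By (F1), this subgroup contains the class of every matrix in $\GL(A[x])$ or $\GL(A[y])$.

\begin{dfn}
Let $d=x1_n\oplus 1_n$. A matrix in $\GL_{2n}(B)$ is \emph{special} if it has the form
\[
d^{-1}gd=\begin{pmatrix}p&yq\\ xr&s\end{pmatrix},\qquad
g=\begin{pmatrix}p&\alpha q\\ r&s\end{pmatrix}\in\GL_{2n}(A),
\]
with $n\times n$-matrices $p,q,r,s$ over $A$. Its \emph{corner} is $\bar p\in\GL_n(\bar A)$.
\end{dfn}

The special matrices of a given size form a group, on which the corner is a homomorphism. Replacing $p,q,r,s$ by $p\oplus1$, $q\oplus0$, $r\oplus0$, $s\oplus1$ changes neither the class of the matrix in $K_1(B)$ nor that of its corner in $K_1(\bar A)$.

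\begin{lemma}\label{lemma:corner}
If $M$ is special and the class of its corner comes from $K_1(A)$, then $[M]\in K_1(A)$.
\end{lemma}

\begin{proof}
Elementary matrices lift from $\bar A$ to $A$. So after enlarging $n$, the corner lifts to some $p_0\in\GL_n(A)$. Multiplying $M$ by $p_0^{-1}\oplus1_n$, we may assume that $p=1+\alpha p'$. Then $M=1+Zd$, where
\[
Z=\begin{pmatrix}yp'&yq\\ r&s-1\end{pmatrix}.
\]
The matrices $1+Zd$ and $1+dZ$ are the two Schur complements of $\bigl(\begin{smallmatrix}1&Z\\-d&1\end{smallmatrix}\bigr)$. Hence $1+dZ$ is invertible over $B$, with class $[M]$. Its entries lie in $A$, and the retraction shows that it is invertible over $A$.
\end{proof}

\begin{prop}\label{prop:special}
If $K_0(A)\to K_0(\bar A)$ is injective, then every element of $K_1(B)/K_1(A)$ is represented by a special matrix.
\end{prop}

\begin{proof}
Let $M\in\GL_n(B)$. If the highest power of $y$ in $M$ is $y^j$ with $j\geq2$, write $M=M'+y^jm$, where $m$ is the coefficient of $y^j$. Then $M$ has the same class as $\bigl(\begin{smallmatrix}M'&y^{j-1}m\\-y&1\end{smallmatrix}\bigr)$. Repeating this step (Higman's trick), we may assume that $xM$ has entries in $A[x]$. Put
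\[
F=A[x]^n,\qquad P=F/xMF.
\]

\textbf{Step 1: the module $P$.} Since $xM$ is invertible over $A[x^{\pm1}]$, a power of $x$ kills $P$, so $P$ is finitely generated over $A$. In the exact sequence
\[
0\to P\to F[x^{-1}]/xMF\to F[x^{-1}]/F\to0
\]
the last term is $A$-free, and multiplication by $xM$ identifies it with the middle term. Hence $P$ is $A$-projective.

Modulo $\alpha$, the matrix $xM$ becomes $x\bar M$, where $\bar M$ is the image of $M$ over $B/y=\bar A[x]$. As $\bar M$ is invertible, $P/\alpha P$ is $\bar A^n$ with $x$ acting as zero. The hypothesis on $K_0$ now gives $P\oplus A^e\cong A^{n+e}$ for some $e$. Replacing $M$ by $M\oplus1_e$, we may assume that $P\cong A^n$.

Thus $x$ acts on $P$ by a matrix $\alpha\nu$, and $\nu$ is nilpotent because $\alpha$ is a nonzerodivisor. As an $A[x]$-module, $P$ is then also the cokernel of
\[
x-\alpha\nu=xL,\qquad\text{where } L=1-y\nu\in\GL_n(A[y]).
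\]

\textbf{Step 2: comparing the two presentations.} We use Fitting's argument. Let $\pi,\pi'\colon F\to P$ be $A[x]$-linear surjections with kernels $xMF$ and $xLF$. Each factors through the other, so both $(\pi,0)$ and $(\pi',0)$ differ from $(\pi,\pi')\colon F^2\to P$ by an automorphism of $F^2$. Hence some $U\in\GL_{2n}(A[x])$ maps $\ker(\pi',0)$ onto $\ker(\pi,0)$. These kernels are the images of the injective maps $d(L\oplus1_n)$ and $d(M\oplus1_n)$, so
\[
Ud(L\oplus1_n)=d(M\oplus1_n)V\qquad\text{for some }V\in\GL_{2n}(A[x]).
\]
Write $U=U(0)U_1$. Since $U_1^{\pm1}\equiv1\pmod x$, we have $d^{-1}U_1d\in\GL_{2n}(A[x])$. Therefore
\[
d^{-1}U(0)d=(M\oplus1_n)\,V\,(L\oplus1_n)^{-1}\,(d^{-1}U_1d)^{-1}
\]
lies in $\GL_{2n}(B)$ and has the same class as $M$ modulo $K_1(A)$. Its upper right block has entries in $B\cap Ax^{-1}=Ay$, so it is special.
\end{proof}

The lemma and the proposition together give the following.

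\begin{cor}\label{cor:K1}
If $K_0(A)\to K_0(\bar A)$ is injective and $K_1(A)\to K_1(\bar A)$ is surjective, then $K_1(B)=K_1(A)$.\qed
\end{cor}

In both applications, $A$ is a polynomial ring over a regular ring $\Lambda$ and $\alpha$ has no constant term. The condition on $K_0$ is then automatic, because $K_0(A)=K_0(\Lambda)$ and $\Lambda$ is a retract of $\bar A$.

\begin{proof}[Proof of Theorem~\ref{thm:swan}]
The ring $S=k[t_1,\ldots,t_n]/\alpha$ is $K_1$-regular, so the evaluations at $0$ and $1$ agree on $K_1(S[T])$. The homotopy $\eta$ then gives $K_1(S)=k^\times$, and so $K_1(S[T_1,\ldots,T_m])=k^\times$ for all $m$. Let $B_0$ be the ring in the conclusion. Corollary~\ref{cor:K1} for $A=k[t_1,\ldots,t_n,T_1,\ldots,T_m]$ shows that $K_1(B_0[T_1,\ldots,T_m])=k^\times$ for all $m\geq 0$. Thus $B_0$ is $K_1$-regular.

The element $x$ of the noetherian domain $B_0$ is prime, since $B_0/x=S[y]$, and $B_0[x^{-1}]=k[t_1,\ldots,t_n,x^{\pm1}]$ is factorial. As in \cite{SCH}, Nagata's criterion shows that $B_0$ is factorial.
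\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadrics}]
We show by induction on $n$ that the split injection $K_1(\Lambda)\to K_1(Q_n(\Lambda))$ is bijective. If $M(x,y)$ is invertible over $\Lambda[x,y]/(xy)$ and $M(0,0)=1$, then $M=M(x,0)M(0,y)$. So the case $n=1$ follows from (F1). The inductive step is Corollary~\ref{cor:K1} with $A=\Lambda[x_i,y_i\mid i<n]$ and $\alpha=-\sum_{i<n}x_iy_i$, for which $\bar A=Q_{n-1}(\Lambda)$ and $B=Q_n(\Lambda)$.

Applying the result to $\Lambda[T_1,\ldots,T_m]$ and using (F1) gives $K_1$-regularity.
\end{proof}

\section{Unimodular rows of length at least four}\label{section:rows}

The next lemma moves a row into a subring. The congruence behind it is familiar from the study of overrings of polynomial rings \cite[Lemma~4.1]{BR}.

\begin{lemma}\label{lemma:subring}
Let $C\subseteq R$ be rings and let $h\in C$ satisfy $C[h^{-1}]=R[h^{-1}]$. If $v\in\Um_n(R)$ and $1-h\in(v_1,\ldots,v_{n-1})$, then the orbit $v\E_n(R)$ meets $\Um_n(C)$.
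\end{lemma}

\begin{proof}
For $f\in1+hC$ we have $C/f\cong R/f$, since $h$ is a unit in both quotients. Taking $f=1-h$, we find $c\in C$ with $v_n\equiv c\equiv1+h(c-1)$ modulo $1-h$. Elementary operations therefore replace $v_n$ by $f'=1+h(c-1)$. Since $C/f'\cong R/f'$, adding multiples of $f'$ moves the other entries into $C$, and the resulting row is unimodular over $C$.
\end{proof}

\begin{prop}\label{prop:rows}
Let $R=R_{k,\ell}$, where $k$ is any field. For $n\geq4$, the group $\E_n(R)$ is transitive on $\Um_n(R)$.
\end{prop}

\begin{proof}
Let $v\in\Um_n(R)$.

\textbf{Step 1: general position.} The ring $R$ is a domain of dimension $4$, and $R/a$ and $R/(x_1,x_2)$ have dimensions $3$ and $2$. For $i=1,2,3$ in turn, consider the finitely many minimal primes of the three ideals
\[
J+(v_1,\ldots,v_{i-1}),\qquad J=0,\ (a),\ (x_1,x_2).
\]
None of them contains $(v_i,\ldots,v_n)$. By prime avoidance, adding a suitable element of $(v_{i+1},\ldots,v_n)$ to $v_i$ moves $v_i$ out of all of them. Each round lowers the three dimensions, so $I=(v_1,v_2,v_3)$ then satisfies
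\begin{equation}\label{eqn:position}
\dim R/I\leq1,\qquad\dim R/(I,a)\leq0,\qquad I+(x_1,x_2)=R.
\end{equation}
If $I=R$, then $v$ is in the orbit of $(1,0,\ldots,0)$, so assume that $I\neq R$.

\textbf{Step 2: a change of variables.} For $f\in a\,k[a,y_1,y_2]$, the elements
\[
x_1'=x_1+fy_2,\qquad x_2'=x_2-fy_1
\]
again satisfy $x_1'y_1+x_2'y_2=a^\ell$. We choose $f$ so that $R/I$ is integral over $D=k[a,x_1',x_2']$.

Consider the function fields of the one-dimensional components of $\operatorname{Spec}R/I$. By \eqref{eqn:position}, $a$ is nonzero in each of them. They have only finitely many places $\omega$ over $k$ at which $y_1$ or $y_2$ has a pole. For large $m$, the element $y_1+y_2^m$ has a pole at all these places. Put $f=a(y_1+y_2^m)^e$, with $e$ so large that
\[
\omega(f)<\min\{0,\omega(x_1),\omega(x_2)\}
\]
for all these $\omega$. Then $x_1'$ or $x_2'$ has a pole at each of them.

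Consequently, at any place where $a,x_1',x_2'$ are regular, so are $y_1,y_2$, and hence $x_1,x_2$. By the valuative criterion, the coordinate ring of each one-dimensional reduced component is integral over $D$. The zero-dimensional components are finite over $k$. Since integrality can be tested modulo the minimal primes, $R/I$ is integral over $D$.

\textbf{Step 3: a polynomial subring.} A prime of $R$ containing $x_1',x_2'$ contains $a$, hence $f$, hence $x_1,x_2$. By \eqref{eqn:position} it does not contain $I$. Lying over now shows that $(I\cap D)+x_1'D+x_2'D=D$. So there are $b_1,b_2\in D$ with
\[
h=b_1x_1'+b_2x_2'\equiv1\pmod I.
\]
Put $z=b_2y_1-b_1y_2$ and $C=D[z]$. The identities
\[
hy_1=b_1a^\ell+x_2'z,\qquad hy_2=b_2a^\ell-x_1'z
\]
show that $C[h^{-1}]=R[h^{-1}]$. As $h\neq0$, the algebra $C$ has transcendence degree $4$. It has four generators, so it is a polynomial ring over $k$. Lemma~\ref{lemma:subring} and (F2) finish the proof.
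\end{proof}

\section{Alternating matrices over graded rings}\label{section:alternating}

A \emph{symplectic module} over a ring $S$ is a finitely generated projective module with a nonsingular alternating form. Any unimodular vector $e$ in such a module lies in a hyperbolic plane, whose orthogonal complement is isometric to $e^\perp/Se$. We call an invertible alternating matrix $V$ \emph{stably hyperbolic} if $V\oplus\chi=g^{\tp}\chi g$ for some invertible $g$ and suitable sizes of the two matrices $\chi$.

\begin{lemma}\label{lemma:hyperbolic}
Let $S$ be a connected graded $k$-algebra. Assume that either the Hermite ring conjecture holds or $\operatorname{char}k\neq2$. Then every invertible alternating matrix $V$ over $S$ is stably hyperbolic.
\end{lemma}

\begin{proof}
Assume the conjecture, and let $P$ be a stably free $S$-module. Local rings are Hermite, so $\eta_*P$ becomes free over each $S_{\mathfrak m}[T]$. By (F4) it is extended from $S$. Comparing $T=1$ with $T=0$ shows that $P$ is extended from $k$, hence free. We can therefore split hyperbolic planes off $V$ until nothing is left, since each complement is stably free and thus free.

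Now assume $\operatorname{char}k\neq2$; this case is Karoubi's argument. Suppose that $\eta(V)$ has size $n$ and degree $j\geq2$ in $T$, and write its leading coefficient as $W-W^{\tp}$. Let $v_1,\ldots,v_n$ be the given basis. Add $n$ hyperbolic planes with bases $e_i,f_i$, where $\langle e_i,f_i\rangle=1$, and replace $v_i$ by
\[
v_i+Te_i+T^{j-1}\textstyle\sum_mW_{im}f_m.
\]
The new Gram matrix has degree less than $j$, and its constant term still has entries in $k$. Iterating, we reach a matrix $V_0(1+TN)$ with $V_0$ defined over $k$. It is invertible and alternating, so $N$ is nilpotent and $N^{\tp}V_0=V_0N$. The binomial series $G=(1+TN)^{1/2}$ is a polynomial in $TN$ with coefficients in $\mathbb{Z}[\frac12]$, and
\[
G^{\tp}V_0G=V_0G^2=V_0(1+TN).
\]
Setting $T=1$ shows that $V\oplus\chi$ is congruent to $V_0$, which is congruent to $\chi$ over the field $k$.
\end{proof}

The next proof uses the same fiber product as \cite[\S 8]{SCH}, but applies it directly to an alternating matrix.

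\begin{prop}\label{prop:kernel}
If the Hermite ring conjecture holds, or if $\operatorname{char}k\neq2$, then $N_{k,\ell}=0$.
\end{prop}

\begin{proof}
Let $C=k[a,x,y]$ and $B=B_{k,\ell}$. With $\deg a=2$ and $\deg x=\deg y=\ell$, the ring $S=C\times_BC$ is a connected graded $k$-algebra.

Let $\tau\in\Sp_{2n}(B)$ have trivial class in $K_1(B)$. After enlarging $n$, it lifts to some $g\in\E_{2n}(C)$. Since $\tau$ is symplectic, the pair $(\chi,g^{\tp}\chi g)$ is an invertible alternating matrix over $S$. After enlarging $n$ again, Lemma~\ref{lemma:hyperbolic} gives $g_1,g_2\in\GL_{2n}(C)$ with the same image over $B$ such that
\[
\chi=g_1^{\tp}\chi g_1,\qquad g^{\tp}\chi g=g_2^{\tp}\chi g_2.
\]
Thus $(gg_2^{-1})g_1$ is a symplectic lift of $\tau$ to $C$. By (F5), $\tau\in\Ep(B)$.
\end{proof}

\begin{prop}\label{prop:hermite}
If $\operatorname{char}k\neq2$, then $R=R_{k,\ell}$ is Hermite.
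\end{prop}

\begin{proof}
Stably free modules of rank at least $3$ are free by Proposition~\ref{prop:rows}. Every stably free module has trivial determinant, which settles rank $1$ and makes a stably free module $P$ of rank $2$ symplectic. The module underlying $P\perp H$ is free, so Lemma~\ref{lemma:hyperbolic} gives an isometry $P\perp H^m\cong H^{m+1}$ for some $m$.

If $m\geq1$, let $e$ be a standard basis vector of the last plane on the left. Its image in $H^{m+1}$ is unimodular of length at least $4$. By Proposition~\ref{prop:rows} and (F3), we may change the isometry so that this image is the first standard basis vector. Passing to $e^\perp/Re$ gives $P\perp H^{m-1}\cong H^m$. By descending induction $P\cong H$, so $P$ is free.
\end{proof}

\section{An Arf invariant for symplectic matrices}\label{section:arf}

Let $S$ be a ring of characteristic $2$. The quadratic form $q(v)=\sum_iv_{2i-1}v_{2i}$ on $S^{2n}$ has polar form $\chi$. The rows $e_1,f_1,\ldots,e_n,f_n$ of a matrix $M\in\Sp_{2n}(S)$ form a symplectic basis.

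\begin{lemma}\label{lemma:arf}
Let $\beta$ be a symmetric biadditive map from $S\times S$ to an $\mathbb{F}_2$-vector space such that
\begin{equation}\label{eqn:beta}
\beta(c^2b,b')=\beta(b,c^2b'),\qquad\beta(b,c^2b)=\beta(b,c)
\end{equation}
for all $b,b',c\in S$. Then $\Delta(M)=\sum_i\beta\bigl(q(e_i),q(f_i)\bigr)$ depends only on the class of $M$ in $K_1\Sp(S)$.
\end{lemma}

\begin{proof}
The sum is unchanged by stabilization and by exchanging $e_i$ with $f_i$. Up to such exchanges, the generators of $\Ep(S)$ act on the rows in one of two ways.

The first replaces $f_i$ by $f_i+ce_i$. This adds $c+c^2q(e_i)$ to $q(f_i)$, so it preserves $\Delta$ by the second identity in \eqref{eqn:beta}. The other replaces $e_i$ by $e_i+ce_j$ and $f_j$ by $f_j+cf_i$, where $i\neq j$. This changes $\Delta$ by
\[
\beta\bigl(c^2q(e_j),q(f_i)\bigr)+\beta\bigl(q(e_j),c^2q(f_i)\bigr),
\]
which vanishes by the first identity.
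\end{proof}

\begin{prop}\label{prop:nonzero}
If $\operatorname{char}k=2$, then $N_{k(t),\ell}\neq0$ for every $\ell\geq2$.
\end{prop}

\begin{proof}
Let $K$ be an algebraic closure of $k$, and let $S=K(\!(t)\!)[a,x,y]/(xy-a^2)$.

\textbf{Step 1: a map $\beta$ on $S$.} The monomials $a^i$, $a^ix^j$, $a^iy^j$ ($i\geq0$, $j\geq1$) form a basis of $S$ over $K(\!(t)\!)$. The parities of the exponent of $t$, of $i$, and of $j$ define a grading of $S$ by $(\mathbb{Z}/2)^3$, in which all squares have degree $0$. Write $b^{\od}$ for the component of $b$ in degree $(1,1,1)$, so that $(c^2b)^{\od}=c^2b^{\od}$.

Let $\lambda_m(b)\in K$ be the coefficient of $t^0a^m$ in $b$, and consider the finite sum
\[
\theta(b)=\sum_{r\geq2}\lambda_{2^r}(b)^{1/2^r}.
\]
The map $\theta\colon S\to K$ is additive and kills the components of nonzero degree. Since $\lambda_{2m}(b^2)=\lambda_m(b)^2$, we have $\theta(b^2)=\theta(b)+\lambda_2(b)^{1/2}$. Define
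\[
\beta(b,c)=\theta(b^{\od}c^{\od})=\theta(b^{\od}c).
\]
This map is symmetric and biadditive, and it satisfies the first identity in \eqref{eqn:beta}. Every monomial in $b^{\od}$ or $c^{\od}$ has total degree at least $2$ in $a,x,y$. Hence $\lambda_2(b^{\od}c)=\lambda_2(b^{\od}c^{\od})=0$, which gives the second identity:
\[
\beta(b,c^2b)=\theta\bigl((b^{\od}c)^2\bigr)=\theta(b^{\od}c)=\beta(b,c).
\]

\textbf{Step 2: two matrices.} For $s\in\{1,t\}$ consider
\[
\sigma_s=\begin{pmatrix}1+a&sx\\ s^{-1}y&1+a+\cdots+a^{\ell-1}\end{pmatrix},\qquad
\tau_s=\begin{pmatrix}1+a&sx\\ s^{-1}y&1+a\end{pmatrix},
\]
which lie in $\SL_2=\Sp_2$ of $B_{k(t),\ell}$ and of $S$ respectively. The matrices $\sigma_1$ and $\sigma_t$ are conjugate by $t\oplus1$, so they have the same class in $K_1$.

Map $B_{k(t),\ell}$ to $S$ by fixing $a,x$ and sending $y$ to $a^{\ell-2}y$. The image of $\sigma_s$ has the same first row as $\tau_s$, so the two differ by an elementary $2\times2$-matrix. Finally,
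\[
\Delta(\tau_s)=\beta\bigl(s(1+a)x,\;s^{-1}(1+a)y\bigr)
\]
is $0$ for $s=1$, and it is $\theta(tax\cdot t^{-1}ay)=\theta(a^4)=1$ for $s=t$. By Lemma~\ref{lemma:arf}, $\sigma_1$ and $\sigma_t$ have different classes in $K_1\Sp(B_{k(t),\ell})$.
\end{proof}

We now have everything needed for the third theorem of the introduction.

\begin{cit}[Theorem~\ref{thm:symplectic}]
Let $k$ be a field and let $\ell\geq 2$.
\begin{enumerate}
\item[(a)] The Hermite ring conjecture implies $N_{k,\ell}=0$.
\item[(b)] If $N_{k,\ell}=0$ and $N_{k(t),\ell}=0$, then $R_{k,\ell}$ is Hermite.
\end{enumerate}
\end{cit}

\begin{proof}[Proof of Theorem~\ref{thm:symplectic}]
Part~(a) is contained in Proposition~\ref{prop:kernel}. In~(b), the hypothesis forces $\operatorname{char}k\neq2$ by Proposition~\ref{prop:nonzero}, so Proposition~\ref{prop:hermite} applies.
\end{proof}

\section{Murthy's row}\label{section:murthy}

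We return to the setting of \S\ref{section:special} and prove a converse to Lemma~\ref{lemma:corner}. This needs the following part of the fundamental theorem for $K_2$ (see \cite[Theorem~V.8.2]{WEI13}, together with \cite[\S 8]{MIL} and \cite[Proposition~2.2.3]{LOD} for the product).
\begin{enumerate}
\item[(F6)] For $p\in\GL_n(S)$, let $\gamma(p)\in K_2(S[x^{\pm1}])$ be the commutator of lifts of the commuting matrices $x^{-1}1_n\oplus1_n\oplus x1_n$ and $p\oplus p^{-1}\oplus1_n$ to the Steinberg group $\St(S[x^{\pm1}])$. Up to sign, this is the product of $[x]$ and $[p]$. There is a homomorphism $\partial\colon K_2(S[x^{\pm1}])\to K_1(S)$, natural in $S$, which kills the image of $K_2(S[x])$ and sends $\gamma(p)$ to $\pm[p]$.
\end{enumerate}
The next lemma is close to Swan's theorem \cite[Theorem~3.6]{WEI80}. The idea of comparing two lifts to a Steinberg group is taken from \cite[Proposition~5.1]{GUB}.

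\begin{lemma}\label{lemma:converse}
If $M$ is special and $[M]\in K_1(A)$, then the class of its corner $\bar p$ comes from $K_1(A)$.
\end{lemma}

\begin{proof}
Lift $\bar p\oplus\bar p^{-1}$ to $g\in\E_{2n}(A)$. The special matrix $M'=d^{-1}gd$ has corner $\bar p$, so Lemma~\ref{lemma:corner} applied to $M^{-1}M'$ gives $[M']\in K_1(A)$. The retraction $B\to A$ sends $M'$ to $g$, so $[M']=0$. Thus $d^{-1}gdg^{-1}$ lies in $\E(B)$, and we lift it to $w\in\St(B)$.

This matrix is the identity modulo $y$, so the image of $w$ in $\St(\bar A[x])$ lies in $K_2(\bar A[x])$. Over $A[x^{\pm1}]$, the element $w$ differs from the commutator of lifts of $d^{-1}\oplus x1_n$ and $g\oplus1_n$ by an element of $K_2(A[x^{\pm1}])$. Comparing these two descriptions over $\bar A[x^{\pm1}]$, we see that $\gamma(\bar p)$ lies in the sum of the images of $K_2(\bar A[x])$ and $K_2(A[x^{\pm1}])$. Now apply $\partial$.
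\end{proof}

If $K_0(A)\to K_0(\bar A)$ is injective, we therefore obtain an injective homomorphism
\[
\rho\colon K_1(B)/K_1(A)\to\operatorname{coker}\bigl(K_1(A)\to K_1(\bar A)\bigr)
\]
which sends a special matrix to its corner. It is defined everywhere by Proposition~\ref{prop:special}, well defined by Lemma~\ref{lemma:converse}, and injective by Lemma~\ref{lemma:corner}.

\begin{prop}\label{prop:murthy}
If $\operatorname{char}k=2$, then the kernel $P$ of $(1+a,x_1,x_2)$ over $R_{k,\ell}$ is not free.
\end{prop}

\begin{proof}
The homomorphism $R_{k,\ell}\to R_{k,2}$ given by $y_i\mapsto a^{\ell-2}y_i$ preserves the row, so we may work over $R=R_{k,2}$. We use $\rho$ twice, first for $A=k[a,x_1,y_1]$ and $\alpha=a^2+x_1y_1$, then for $A=k[a]$ and $\alpha=a^2$. This gives injections
\[
K_1(R)/k^\times\hookrightarrow K_1(B_{k,2})/k^\times\hookrightarrow(k[a]/a^2)^\times/k^\times\cong\{1+ca\mid c\in k\}.
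\]
For $c\in k$ put $u=1+ca$ and
\[
W_c=\begin{pmatrix}u&cy_1&cy_2&0\\ cx_1&u&0&cy_2\\ cx_2&0&u&cy_1\\ 0&cx_2&cx_1&u\end{pmatrix},\qquad
V_c=\begin{pmatrix}0&cx_2&cx_1&u\\ cx_2&0&u&cy_1\\ cx_1&u&0&cy_2\\ u&cy_1&cy_2&0\end{pmatrix}.
\]
We have $W_c^2=1$. The matrix $W_c$ is special with corner $\bigl(\begin{smallmatrix}u&cy_1\\ cx_1&u\end{smallmatrix}\bigr)$, which is in turn special with corner $u$. So the composite injection sends $[W_c]$ to $1+ca$. The same holds for $[V_c]$, since $V_c$ is $W_c$ with its rows reversed.

It follows that $K_1(R)/k^\times$ has exponent $2$, that it consists of the classes $[V_c]$, and that $[V_1]\neq0$. Each $V_c$ is symmetric, so transposition acts trivially on this group. Hence $[g^{\tp}\chi g]=2[g]=0$ for every $g\in\GL_4(R)$, and the alternating matrix $V_1$ is not congruent to $\chi$.

Let $e$ be the first basis vector of the symplectic module $(R^4,V_1)$. The first row of $V_1$ shows that $e^\perp/Re\cong P$. If $P$ were free, then $e^\perp/Re$ would be a hyperbolic plane, and $V_1$ would be congruent to $\chi$. So $P$ is not free.
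\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:murthy}]
Proposition~\ref{prop:kernel} gives (i)$\Rightarrow$(ii), and Theorem~\ref{thm:symplectic}(b) gives (ii)$\Rightarrow$(iii). The kernel of a unimodular row is stably free, so (iii)$\Rightarrow$(iv). Finally, (iv)$\Rightarrow$(i) is Proposition~\ref{prop:murthy}.
\end{proof}

\end{document}
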